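\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{cleveref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ttr}{\tau_{\rm tr}}
\newcommand{\atr}{a_{\rm tr}}
\newcommand{\Mpc}{\mathrm{Mpc}}
\newcommand{\eV}{\mathrm{eV}}

\title{\boldmath Lyman-$\alpha$ bounds on neutrinophilic ultralight Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Ultra-Light Dark Matter with a Yukawa coupling $g$ to neutrinos receives part of its mass from the cosmic neutrino background. Fluctuations of that background therefore exert a force on it. In this article, we show that the force pushes Dark Matter out of primordial overdensities, and we solve the linear evolution analytically. The result depends on the coupling through a single length, $\ttr=39\,\Mpc\times g/(m_\phi/\eV)$. Relative to cold Dark Matter, the transfer function falls as $1-(k\ttr)^2/12$ up to small corrections, vanishes at $k\ttr\simeq4.5$, and then grows with the opposite sign. Its initial fall closely follows that of warm Dark Matter. Recasting two high-resolution Lyman-$\alpha$ analyses, we obtain $g\lesssim2\times10^{-3}(m_\phi/\eV)$ for $m_\phi\gtrsim3\times10^{-20}\,\eV$. This is about 60 times stronger than the bound from Big Bang Nucleosynthesis, and over 100 times stronger than the bound from loop-induced self-interactions. The power-spectrum slope measured by DESI gives, independently, $g\lesssim0.013(m_\phi/\eV)$. The stronger limit restricts the neutrino mass induced by the local Dark Matter halo to about $3\,\mu\eV$.
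}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}
Dark Matter (DM) and neutrinos are both hard to detect, and an interaction between them is harder still. If DM is a coherent scalar field of very small mass, i.e., Ultra-Light Dark Matter (ULDM)~\cite{Hu:2000ke}, a Yukawa coupling makes neutrino masses depend on time. Oscillation experiments test such couplings when they distinguish between flavors~\cite{Berlin:2016woy,Krnjaic:2017zlz}. A universal pseudoscalar coupling, however, shifts all squared masses equally. It cancels in oscillations, and must be looked for in cosmology.

In the early Universe, neutrinos give the field a thermal mass and change the way it redshifts~\cite{Huang:2021kam,Plestid:2024kyy}. Huang and Nath used this to place bounds from the CMB epoch~\cite{Huang:2021kam}. Bert\'olez-Mart\'inez, L\'opez-Sarri\'on and Salvado improved on them by following the coupled background through Big Bang Nucleosynthesis (BBN)~\cite{BLS}. They found
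\begin{equation}\label{eq:bbn}
 g\lesssim0.13\,(m_\phi/\eV)\qquad\text{for }m_\phi\gtrsim3\times10^{-20}\,\eV ,
\end{equation}
and $g\lesssim1.8\times10^{-11}\sqrt{m_\phi/\eV}$ for lighter fields. More recently, Aghaie and Li~\cite{Aghaie} constrained the coupling through the quartic interaction it induces at one loop (see also~\cite{Dev:2022bae}). For three flavors their condition reads $9g^4/(32\pi^2)<1.38\times10^{-4}(m_\phi/\eV)^4$, or $g\lesssim0.26\,(m_\phi/\eV)$.

None of these bounds uses the inhomogeneities of the neutrino background, and ref.~\cite{BLS} leaves the perturbations as an open problem. For the QCD axion, it is known that temperature fluctuations source density perturbations through a temperature-dependent mass~\cite{Sikivie:2021trt,Kitajima:2021inh,Ayad,Allali}. There the bath is a tightly coupled plasma, and the affected scales are set by the horizon at the QCD transition.

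In this work, we apply that idea to a free-streaming neutrino bath, for which the affected scales are observable. The resulting force is coherent and of order $g^2$, unlike the drag from $\nu$-DM scattering~\cite{Mosbech}. We derive the matter transfer function in closed form and compare it with the Lyman-$\alpha$ forest. All our numbers follow from the formulas given here and from published measurements. We have not run a Boltzmann code or a simulation, and our strongest limits are recasts of published warm Dark Matter (WDM) limits.

The article is organized as follows. \Cref{sec:formalism} derives the perturbed equations of motion. \Cref{sec:evolution} solves them and assesses the approximations. \Cref{sec:lya} collects the Lyman-$\alpha$ measurements, \cref{sec:results} presents the bounds, and \cref{sec:conclusions} concludes. The longer calculations are in \cref{app}.

\section{Formalism}\label{sec:formalism}
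We take the model of ref.~\cite{BLS},
\begin{equation}
 \mathcal L=-\frac12D_\mu\phi D^\mu\phi-\frac12m_\phi^2\phi^2+\bar\psi\left[i\gamma^\mu D_\mu-m_0+ig\phi\gamma^5\right]\psi ,
\end{equation}
with the same $g$ for the three neutrinos. As there, $\phi$ is a classical field that makes up all the DM, and its vacuum potential is quadratic. We assume adiabatic initial conditions.

We use conformal time $\tau$, with primes for $\partial_\tau$, and the synchronous gauge of ref.~\cite{Ma:1995ey}, with metric perturbations $h_{\rm s}$ and $\eta$. In this gauge an uncoupled cold particle stays at rest, and a gas of such particles has density contrast
\begin{equation}
 \delta_c\equiv-h_{\rm s}/2 .
\end{equation}
For a mode of wavenumber $k$ we write $x=k\tau$. The primordial amplitude is $\zeta\equiv-\eta(0)$, so that $\delta_c=\zeta x^2/4$ outside the horizon.

\subsection{Fermionic equation of motion}
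A neutrino has energy $E=\sqrt{p^2+m_0^2+g^2\phi^2}$~\cite{BLS}. The modes of interest enter the horizon long after neutrino decoupling, at $T_\nu\gg m_0$. Near our limits we also have $T_\nu\gg g|\phi|$, as checked in \cref{sec:validity}. At leading order, neutrinos then stream as massless particles. Their distribution is Fermi-Dirac with temperature $T_\nu(1+\Theta)$, where $T_\nu=T_{\nu,0}/a$ and~\cite{Ma:1995ey}
\begin{equation}\label{eq:boltzmann}
 \partial_x\Theta+i\mu\Theta=(1-3\mu^2)\,\partial_x\eta+\mu^2\,\partial_x\delta_c ,\qquad \Theta(x=0)=0 .
\end{equation}
Here $\mu$ is the cosine of the angle between $\vec p$ and $\vec k$. We denote the angular average of $\Theta$ by $\Theta_\nu$. Outside the horizon, $\Theta_\nu=\delta_c/3=\zeta x^2/12$.

\subsection{Pseudoscalar equation of motion}
Each neutrino sources the field through $\partial E/\partial\phi=g^2\phi/E$. Summing over the six populated states, with occupation number $f$,
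\begin{equation}\label{eq:kg}
 D^\mu D_\mu\phi=M^2\phi ,\qquad
 M^2=m_\phi^2+6g^2\int\frac{\dd^3p}{(2\pi)^3}\frac fE
 \simeq m_\phi^2+\frac{g^2T_\nu^2}{4}\,(1+2\Theta_\nu) .
\end{equation}
The background mass $M_\phi$ and its perturbation $\delta M$ are thus
\begin{equation}\label{eq:mass}
 aM_\phi=m_\phi\sqrt{a^2+\atr^2} ,\qquad
 \frac{\delta M}{M_\phi}=\frac{\atr^2}{a^2+\atr^2}\,\Theta_\nu ,\qquad
 \atr\equiv\frac{gT_{\nu,0}}{2m_\phi} .
\end{equation}
With $T_{\nu,0}=0.1681$~meV, $\atr=8.4\times10^{-5}\,g/(m_\phi/\eV)$. This is the transition scale factor of ref.~\cite{BLS}, so our bounds on $g$ can be compared directly with \cref{eq:bbn}.

\subsection{Adiabatic approximation}
To remove the fast oscillations of an inhomogeneous field, we write $\phi=\mathrm{Re}(Ae^{iS})$ with $A$ slowly varying. \Cref{eq:kg} is satisfied if
\begin{equation}\label{eq:wkb}
 \partial_\mu S\,\partial^\mu S=-M^2+\frac{D^\mu D_\mu A}{A} ,\qquad D_\mu\left(A^2\partial^\mu S\right)=0 .
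\end{equation}
The last term of the first equation is the quantum pressure, which we drop until \cref{sec:validity}. What remains is a conserved fluid with number density $n=MA^2/2$ and four-velocity $u_\mu=\partial_\mu S/M$.

Let $S=-\int aM_\phi\,\dd\tau+\delta S$. At linear order, the first equation gives $\delta S'=-a\,\delta M$. The velocity divergence is $\theta=-k^2\delta S/(aM_\phi)$. With $\delta=\delta n/n$, we get
\begin{equation}\label{eq:fluid}
 (aM_\phi\theta)'=k^2a\,\delta M ,\qquad \delta'=-\theta+\delta_c' .
\end{equation}
The first relation is Newton's law with force $-\nabla M$. An excess of neutrinos raises $M$, and therefore repels DM. In terms of $\Delta\equiv\delta-\delta_c$, \cref{eq:mass,eq:fluid} combine into
\begin{equation}\label{eq:master}
 \left(\sqrt{a^2+\atr^2}\;\Delta'\right)'=-\frac{k^2\atr^2}{\sqrt{a^2+\atr^2}}\,\Theta_\nu .
\end{equation}

\section{Cosmological evolution}\label{sec:evolution}
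We consider modes with $k\gtrsim0.5\,\Mpc^{-1}$, which enter the horizon deep in the radiation era. There $a=H_r\tau$, with $H_r=H_0\sqrt{\Omega_r}=2.16\times10^{-6}\,\Mpc^{-1}$. We use $H_0=67.66\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$, $\Omega_ch^2=0.120$ and $\Omega_bh^2=0.0224$~\cite{Planck:2018vyg}. The coupling enters through
\begin{equation}\label{eq:tautr}
 \ttr\equiv\frac{\atr}{H_r}=39\,\Mpc\times\frac{g}{m_\phi/\eV} ,\qquad \kappa\equiv k\ttr .
\end{equation}
DM is gravitationally negligible at this time. Hence $\delta_c$, $\eta$ and $\Theta_\nu$ are the same functions of $x$ as in $\Lambda$CDM.

\subsection{Transfer function}
The substitution $x=\kappa\sinh t$ turns \cref{eq:master} into
\begin{equation}\label{eq:t}
 \frac{\dd^2\Delta}{\dd t^2}=-\kappa^2\,\Theta_\nu .
\end{equation}
Adiabatic initial conditions set $\Delta=\dd\Delta/\dd t=0$ at $t=0$, so $\Delta(t)=-\kappa^2\int_0^t(t-\tilde t)\,\Theta_\nu\,\dd\tilde t$. For $x\gg\max(1,\kappa)$ we have $t\simeq\ln(2x/\kappa)$, and
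\begin{equation}\label{eq:Delta}
 \Delta\to-\kappa^2\left(F_0\ln x-F_1\right) ,\qquad
 F_j(\kappa)\equiv\int_0^\infty\frac{\Theta_\nu(x)\,\dd x}{\sqrt{x^2+\kappa^2}}\left[\ln\frac{x+\sqrt{x^2+\kappa^2}}{2}\right]^j .
\end{equation}

The gravitational growth has the same form. Let $\Theta_r=R_\gamma\Theta_\gamma+R_\nu\Theta_\nu$, where $\Theta_\gamma$ is the photon temperature perturbation and $R_\gamma=0.59$, $R_\nu=0.41$ are the energy fractions. The Einstein equation $h_{\rm s}''+(a'/a)h_{\rm s}'=-8\pi Ga^2(\delta\rho+3\delta p)$ becomes
\begin{equation}\label{eq:ray}
 (x\partial_x)^2\delta_c=12\,\Theta_r .
\end{equation}
For $x\gg1$, its solution tends to
\begin{equation}\label{eq:deltac}
 \delta_c\to12\left(I_0^r\ln x-I_1^r\right) ,\qquad
 I_j^i\equiv\int_0^\infty\frac{\dd x}{x}\,\Theta_i(x)\,(\ln x)^j ,\qquad i=r,\gamma,\nu .
\end{equation}

Once these limits are reached, the neutrino force has switched off and $\phi$ evolves as cold DM. A perturbation $C_1\ln\tau+C_2$ then feeds the growing mode of the matter era in proportion to $C_1\ln\tau_m+C_2$, with $\tau_m\simeq32\,\Mpc$ (see ref.~\cite{Hu:1995en} and \cref{app:matching}). Baryons later fall into the DM potential wells. The late-time linear power spectrum is therefore $P=\T^2P_{\Lambda\rm CDM}$, with
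\begin{equation}\label{eq:T}
 \T(k)=1-\frac{\kappa^2}{12}\,\frac{F_0(\kappa)L-F_1(\kappa)}{I_0^rL-I_1^r} ,\qquad L\equiv\ln(k\tau_m) .
\end{equation}
This is our main analytic result. It holds for any $R_\nu$ and is independent of $\zeta$, which we set to one from now on.

In \cref{app:neutrino,app:series} we evaluate the integrals in the metric of a perfect radiation fluid. That is, we keep neutrino free streaming but neglect its effect on the metric. We find
\begin{equation}\label{eq:I}
 I_0^\gamma=\tfrac12 ,\qquad I_1^\gamma=0.236 ,\qquad I_0^\nu=0.649 ,\qquad I_1^\nu=0.625 .
\end{equation}

\subsection{Large scales}
Since $\Theta_\nu\propto x^2$ at small $x$, the limit $\kappa\to0$ of \cref{eq:Delta} is regular, and $F_j\to I_j^\nu$. Using $I_j^\nu=I_j^r+R_\gamma(I_j^\nu-I_j^\gamma)$,
\begin{equation}\label{eq:small}
 \T=1-\frac{\kappa^2}{12}(1+r)+\mathcal O(\kappa^4\ln^2\kappa) ,\qquad
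 r=R_\gamma\,\frac{(I_0^\nu-I_0^\gamma)L-(I_1^\nu-I_1^\gamma)}{I_0^rL-I_1^r} .
\end{equation}
The coefficient $1/12$ requires no knowledge of the radiation perturbations. It is the ratio of the neutrino repulsion in \cref{eq:t} to the gravitational attraction in \cref{eq:ray}. Only the remainder $r$ needs \cref{eq:I}. In the perfect-fluid metric, the denominator is $I_0^\gamma L-I_1^\gamma$, so
\begin{equation}\label{eq:r}
 r\simeq0.59\,\frac{0.149L-0.389}{0.5L-0.236} .
\end{equation}
This gives $r=0.03$ at $k=0.7\,\Mpc^{-1}$ and $r=0.10$ at $k=7\,\Mpc^{-1}$. Since $1-\T\propto g^2$, even a 100\% error on $r$ would move a bound on $g$ from these scales by only about 5\%.

Modes with $\kappa<1$ enter the horizon after $\atr$, when the background already redshifts as matter. The suppression arises at horizon entry, from a thermal mass that is by then subdominant.

\subsection{Small scales}
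Free streaming implies the sum rule
\begin{equation}\label{eq:sumrule}
 \int_0^\infty\Theta_\nu\,\dd x=\frac\pi2 ,
\end{equation}
which we derive for any $R_\nu$ in \cref{app:neutrino}. For $\kappa\gg1$ it gives $F_0\simeq\pi/(2\kappa)$ and $F_1\simeq F_0\ln(\kappa/2)$. Therefore
\begin{equation}\label{eq:large}
 \T\simeq-\frac{\pi\kappa}{24}\,\frac{\ln(2\tau_m/\ttr)}{I_0^rL-I_1^r} .
\end{equation}
Physically, the neutrinos leaving an overdensity give DM an outward kick. Since $aM_\phi$ is constant for $a\ll\atr$, the resulting velocity does not redshift, and the overdensity turns into an underdensity. Thus $\T$ must cross zero.

To describe the crossing, we take $R_\nu\to0$ in \cref{eq:T},
\begin{equation}\label{eq:T0}
 \T(k)\simeq1-\kappa^2\,\frac{F_0(\kappa)L-F_1(\kappa)}{6\,(L-0.472)} .
\end{equation}
\Cref{tab:T} lists $F_0$ and $F_1$. The zero is at $\kappa\simeq4.5$ for $\ttr=0.065\,\Mpc$, and at $\kappa\simeq4.7$ for $\ttr=0.5\,\Mpc$. At small $\kappa$, \cref{eq:T0} amounts to replacing $0.59$ by $1$ in \cref{eq:r}, which suggests that it gives $1-\T$ to about 10\%.

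\begin{table}[t]
\centering
\begin{tabular}{l|cccccccc}
$\kappa$ & 0 & 0.5 & 1 & 1.5 & 2 & 3 & 4 & 5\\\hline
$F_0$ & 0.649 & 0.627 & 0.590 & 0.548 & 0.507 & 0.433 & 0.372 & 0.322\\
$F_1$ & 0.625 & 0.635 & 0.633 & 0.622 & 0.605 & 0.561 & 0.516 & 0.474\\\hline
$k\ [\Mpc^{-1}]$ & 0 & 7.7 & 15 & 23 & 31 & 46 & 62 & 77\\
$\T$ & 1 & 0.98 & 0.91 & 0.82 & 0.70 & 0.43 & 0.14 & $-0.16$\\
$\T_{\rm WDM}$ & 1 & 0.99 & 0.93 & 0.84 & 0.73 & 0.47 & 0.27 & 0.13
\end{tabular}
\caption{Top: the integrals of \cref{eq:Delta}, from the series in \cref{eq:series}. Bottom: \cref{eq:T0} for $\ttr=0.065\,\Mpc$, compared with thermal WDM of mass 5.7~keV. \textit{The two models have nearly the same shape until about 80\% of the power is lost.}}
\label{tab:T}
\end{table}

\subsection{Range of validity}\label{sec:validity}
We now estimate the terms that we dropped. We do so at the two points that set our main limits, $(\ttr,k)=(0.51\,\Mpc,\,0.69\,\Mpc^{-1})$ and $(0.08\,\Mpc,\,6.8\,\Mpc^{-1})$.

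\paragraph{Feedback on neutrinos.} Number conservation gives $M_\phi A^2/2=\rho_{c,0}/(m_\phi a^3)$, where $\rho_{c,0}=9.7\times10^{-12}\,\eV^4$ is the DM density today. Hence
\begin{equation}\label{eq:eps}
 \frac{g^2A^2}{T_\nu^2}=\frac{\epsilon\,\kappa}{\sqrt{x^2+\kappa^2}} ,\qquad
 \epsilon\equiv\frac{8\rho_{c,0}\,\atr}{T_{\nu,0}^4}=0.21\,\frac{\ttr}{\Mpc} .
\end{equation}
At the two points, $\epsilon=0.11$ and $0.017$. Neutrinos, with mean momentum $3.15\,T_\nu$, are therefore relativistic at decoupling and throughout the radiation era.

Keeping $g\phi$ in $E$ lowers the thermal term of \cref{eq:kg} by a fraction $(3/\pi^2)(g\phi/T_\nu)^2\ell$, with $\ell\simeq\ln(T_\nu/gA)\simeq2$--$3$. This acts as a weak attractive quartic interaction. Averaging over an oscillation replaces $\phi^2$ by $3A^2/4$, and $A^2\propto1+\delta$. The source $\Theta_\nu$ is then shifted by about $-(9/8\pi^2)(gA/T_\nu)^2\ell\,\delta$. Using $\int_0^\infty\delta_c\,\dd x/x^2=2\pi/\sqrt3$, which follows from \cref{eq:metric}, the relative change in $F_0$ is about $0.6\,\epsilon\kappa\ell$. This is 5\% at the first point and 2\% at the second.

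\paragraph{Gravity of the field.} At horizon entry, $\rho_\phi/\rho_r=\sqrt{a^2+\atr^2}/a_{\rm eq}\sim x/(136\,\Mpc\times k)$, with $x$ of a few. This is a few percent at the first point and ten times less at the second.

\paragraph{Quantum pressure and misalignment.} The term dropped from \cref{eq:wkb} adds $k^2\delta/(4a^2M_\phi)$ to $\delta M$. The right-hand side of \cref{eq:t} then gains a term $-q^2\delta$, where
\begin{equation}
 q=\frac{k^2}{2m_\phi H_r}=0.015\left(\frac{k}{\Mpc^{-1}}\right)^2\frac{10^{-22}\,\eV}{m_\phi} .
\end{equation}
The field starts to oscillate when $M_\phi=3H$, i.e., at $x\sqrt{x^2+\kappa^2}=6q$. For $qL\ll1$, pressure is thus small and the oscillations begin before the mode enters the horizon. This holds at the first point for all $m_\phi\geq10^{-22}\,\eV$. At the second point, $qL<0.04$ for $m_\phi\geq10^{-20}\,\eV$.

\medskip
Together with the uncertainty on $r$, these estimates amount to an error of 10--15\% on $1-\T$, and half as much on $g$. At large $\kappa$, the growth in \cref{eq:large} holds only until pressure or the induced quartic becomes important. We do not follow those much shorter modes. As usual in linear theory, we assume that they do not affect the long ones.

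\section{The Lyman-$\alpha$ forest}\label{sec:lya}
We use three published results, which probe increasingly small scales.

\begin{itemize}
\item DESI DR1 measures the slope $n_\star=\dd\ln P/\dd\ln k$ of the linear spectrum at $z=3$ and $k_\star=0.009\,\mathrm{s/km}=0.69\,\Mpc^{-1}$. The result is $n_\star=-2.309\pm0.019$~\cite{DESI}. For cold DM, Planck, BAO and supernova data predict $n_\star=-2.3052\pm0.0032$, with the neutrino mass left free (table II of ref.~\cite{Rogers:2023upm}). The difference is
\begin{equation}\label{eq:dn}
 \Delta n_\star^{\rm obs}=-0.0038\pm0.0193 .
\end{equation}

\item De Belsunce et al.~\cite{deBelsunce} reconstruct the linear spectrum in model-independent bands. Their smallest scales come from MIKE/HIRES spectra and end at $k_{\max}=10\,h/\Mpc=6.77\,\Mpc^{-1}$. From these bands they obtain $m_{\rm WDM}>4.27$~keV at 95\% C.L.\ for a thermal relic.

\item Ir\v{s}i\v{c} et al.~\cite{Irsic:2023equ} fit HIRES/UVES spectra with hydrodynamical simulations, up to $0.2\,\mathrm{s/km}\simeq18\,\Mpc^{-1}$. They obtain $m_{\rm WDM}>5.7$~keV at 95\% C.L.
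\end{itemize}

For thermal WDM we use the standard fit~\cite{Viel:2005qj},
\begin{equation}\label{eq:wdm}
\begin{split}
 \T_{\rm WDM}&=\left[1+(\alpha k)^{2.24}\right]^{-5/1.12} ,\\
 \alpha&=0.049\left(\frac{m_{\rm WDM}}{\rm keV}\right)^{-1.11}\left(\frac{\Omega_c}{0.25}\right)^{0.11}\left(\frac h{0.7}\right)^{1.22}h^{-1}\,\Mpc .
\end{split}
\end{equation}
The two mass limits correspond to $\alpha=0.01394\,\Mpc$ and $0.01012\,\Mpc$. Following common practice (see, e.g.,~\cite{Konig:2016dzg}), we regard a model as excluded if $\T^2\leq\T_{\rm WDM}^2$ on the scales that the analysis probes. This criterion is not a new likelihood analysis, so it inherits the confidence level only approximately. It is most reliable when the two shapes are similar, as they are in \cref{tab:T}.

\section{Results and discussion}\label{sec:results}
We begin with DESI. For small $\kappa_\star=k_\star\ttr$, \cref{eq:small} changes the slope by
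\begin{equation}
 \Delta n_\star=2\,\frac{\dd\ln\T}{\dd\ln k}\simeq-\frac{\kappa_\star^2}{3} .
\end{equation}
We define $\chi^2(g)=(\Delta n_\star+0.0038)^2/0.0193^2$ from \cref{eq:dn}, and require $\chi^2(g)-\chi^2(0)<3.84$. This gives $\kappa_\star^2/3<0.042$, that is,
\begin{equation}\label{eq:bound1}
 \ttr\lesssim0.51\,\Mpc ,\qquad g\lesssim0.013\,(m_\phi/\eV) .
\end{equation}
At this limit $\kappa^2/12<10^{-3}$ for $k<0.2\,\Mpc^{-1}$, so the CMB prediction for $n_\star$ is unaffected. Compressing the data into $n_\star$ presumes that $\T^2$ is close to a power law~\cite{Rogers:2023upm}. At the limit, this holds to about 10\% between $0.1$ and $2\,\Mpc^{-1}$.

Larger couplings make the disagreement worse. At $k_\star$, \cref{eq:T0} gives $\T=0.92,\ 0.75,\ 0.55,\ 0.35$ for $\kappa_\star=1,2,3,4$. The BBN limit corresponds to $\ttr=5.1\,\Mpc$ and $\kappa_\star=3.5$. There $\epsilon\simeq1$ and our calculation is only indicative, but it predicts the loss of most of the power at $k_\star$. DESI measures that power to 8\% and finds no deficit~\cite{DESI}.

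Next we use the reconstructed bands. \Cref{eq:wdm} implies $1-\T_{\rm WDM}\leq(5/1.12)(\alpha k)^{2.24}$. For 4.27~keV, and for our model with $\ttr=0.08\,\Mpc$,
\begin{equation}
 1-\T_{\rm WDM}\leq0.0225\left(\frac{k}{k_{\max}}\right)^{2.24} ,\qquad
 1-\T\simeq\frac{\kappa^2}{12}=0.0244\left(\frac{k}{k_{\max}}\right)^{2} .
\end{equation}
Our suppression is the larger one for every $k\leq k_{\max}$. \Cref{eq:T0} gives a slightly larger value still, $1-\T=0.027$ at $k_{\max}$. At fixed $k$, the entries of \cref{tab:T} show that $\T$ decreases as $\ttr$ grows. It reaches only $-0.07$ at $k_{\max}$ for $\ttr=0.74\,\Mpc$. The criterion $\T^2\leq\T_{\rm WDM}^2$ is thus met for $0.08\leq\ttr/\Mpc\leq0.74$.

This interval overlaps the one excluded by DESI, which in turn extends to the BBN limit. For $m_\phi\gtrsim3\times10^{-20}\,\eV$, we conclude that
\begin{equation}\label{eq:bound2}
 \boxed{\;\ttr\lesssim0.08\,\Mpc ,\qquad g\lesssim2.1\times10^{-3}\,(m_\phi/\eV) .\;}
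\end{equation}

The HIRES/UVES analysis provides a check with a different method. For $\ttr=0.065\,\Mpc$, \cref{tab:T} shows that $\T^2\leq\T^2_{\rm WDM}$ up to the zero at $k\simeq70\,\Mpc^{-1}$, about four times the largest measured wavenumber. This gives $g\lesssim1.7\times10^{-3}(m_\phi/\eV)$, for $m_\phi\gtrsim10^{-19}\,\eV$ so that pressure is small on these scales. Power returns beyond the zero in our model, and it could affect the flux through nonlinear evolution. We therefore adopt the weaker \cref{eq:bound2}, for which the zero lies a factor of eight above $k_{\max}$. \Cref{tab:bounds} collects the limits.

\begin{table}[t]
\centering
\begin{tabular}{llc}
Probe & Source & Limit on $g/(m_\phi/\eV)$\\\hline
Loop-induced self-interaction & ref.~\cite{Aghaie}, three flavors & $0.26$\\
BBN & ref.~\cite{BLS} & $0.13$\\
DESI slope & this work, compressed likelihood & $1.3\times10^{-2}$\\
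MIKE/HIRES bands & this work, recast & $2.1\times10^{-3}$\\
HIRES/UVES flux & this work, recast & $1.7\times10^{-3}$
\end{tabular}
\caption{Cosmological limits on a universal $\nu$-ULDM coupling. The mass ranges are given in the text.}
\label{tab:bounds}
\end{table}

For $10^{-22}\,\eV\lesssim m_\phi\lesssim3\times10^{-20}\,\eV$, the DESI argument still excludes $0.013\lesssim g/(m_\phi/\eV)\lesssim0.13$. At the lightest mass, the lower end is 140 times below the BBN limit. However, BBN allows some couplings above $0.13\,(m_\phi/\eV)$ at these masses. They have $\epsilon>1$, and our expansion does not cover them. We note that $m_\phi<2\times10^{-20}\,\eV$ is excluded by the forest already at $g=0$~\cite{Rogers:2020ltq}.

At the heavy end, ref.~\cite{BLS} cautions that its bound may change for $g\gtrsim5\times10^{-20}$, because neutrinos could decouple while non-relativistic. By \cref{eq:eps}, this does not happen near our limits. They also extend above $10^{-17}\,\eV$, as long as collisions, whose cross sections are of order $g^4$, remain negligible.

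The limits apply equally to a scalar coupling, $m_\nu=m_0+g\phi$. It gives the same $M^2$, and only displaces the center of the oscillation by at most $m_0/g$, which is much less than $A$ at horizon entry. For diagonal couplings $g_i$ that are not universal, one replaces $g^2$ by $\frac13\sum_ig_i^2$.

Finally, the local halo, with $\rho_\odot=0.3\,\mathrm{GeV\,cm^{-3}}$, induces a root-mean-square neutrino mass
\begin{equation}
 g\sqrt{\langle\phi^2\rangle}=\frac{g}{m_\phi}\sqrt{\rho_\odot}\lesssim3\times10^{-6}\,\eV .
\end{equation}
This is four orders of magnitude below the atmospheric mass scale of $0.05\,\eV$.

\section{Conclusions and outlook}\label{sec:conclusions}
The thermal mass that neutrinos give to ULDM is inhomogeneous, and its gradient competes with gravity when a mode enters the horizon. We have computed the effect on the matter power spectrum, \cref{eq:T}. On large scales, the ratio of the two forces gives a suppression close to $(k\ttr)^2/12$. On small scales, a sum rule for free-streaming neutrinos makes the transfer function change sign.

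The Lyman-$\alpha$ forest is much more sensitive to this effect than BBN is to the modified background. The DESI slope improves the BBN bound by a factor of 10. Recasts of high-resolution data improve it by a factor of about 60, to $g\lesssim2\times10^{-3}(m_\phi/\eV)$.

A dedicated likelihood would require hydrodynamical simulations that start from \cref{eq:T}. They would also test our assumption that the short modes beyond the zero do not affect the measured flux. Those modes are of interest in themselves. A dip followed by an excess of power distinguishes this model from WDM, and could be sought in dwarf galaxies and strong lensing.

\appendix
\section{Details on the formalism}\label{app}

\subsection{Solution for the neutrino perturbation}\label{app:neutrino}
Let $\mathsf L[f]=\int_0^\infty e^{-px}f\,\dd x$ and $J=\arctan(1/p)$. The angular averages of $1/(p+i\mu)$ and $\mu^2/(p+i\mu)$ are $J$ and $p(1-pJ)$. \Cref{eq:boltzmann} then gives
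\begin{equation}\label{eq:laplace}
 \mathsf L[\Theta_\nu]=J\,\mathsf L[\partial_x\eta]+p(1-pJ)\,\mathsf L[\partial_x\delta_c-3\,\partial_x\eta] .
\end{equation}
The energy constraint, $\eta+\partial_x\delta_c/x=-6\Theta_r/x^2$, combines with \cref{eq:ray} into
\begin{equation}\label{eq:eta}
 \eta=-\frac12\,\partial_x^2\delta_c-\frac{3}{2x}\,\partial_x\delta_c .
\end{equation}
Since $\delta_c$ grows logarithmically, $\eta$ vanishes at large $x$. As $p\to0$, we thus have $\mathsf L[\partial_x\eta]\to-\eta(0)=1$, $p\,\mathsf L[\partial_x\delta_c]\to0$ and $J\to\pi/2$. This proves \cref{eq:sumrule}.

For a perfect radiation fluid, $\Theta_r=\Theta_\gamma$ and $3\,\partial_x^2\Theta_\gamma+\Theta_\gamma=\partial_x^2\delta_c$. With $X=x/\sqrt3$, the regular solution of this equation and \cref{eq:ray,eq:eta} is
\begin{equation}\label{eq:metric}
 \eta=-2\,\frac{1-\cos X}{X^2} ,\qquad
 x\,\partial_x\delta_c=6-12\,\frac{\sin X}{X}+12\,\frac{1-\cos X}{X^2} .
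\end{equation}
Integrating gives the standard limit $\delta_c\to6(\ln X+\gamma_E-\frac12)=6(\ln x-0.472)$, with $\gamma_E$ Euler's constant. Hence $I_0^\gamma=1/2$ and $I_1^\gamma=0.236$.

Let $v=\sqrt3\,p$, $B=\arctan(1/v)$ and $C=\ln(1+v^{-2})$. From \cref{eq:metric}, $\mathsf L[\partial_x\eta]=1-2vB+v^2C$ and $\mathsf L[\partial_x\delta_c]=3(1+v^2)C-3$. \Cref{eq:laplace} becomes
\begin{equation}
 \mathsf L[\Theta_\nu]=J\left[1+2v^2-2v(1+v^2)B\right]+\sqrt3\,v\left[C-2+2vB\right] .
\end{equation}
We invert it as a cosine transform, in the spirit of ref.~\cite{Bashinsky:2003tk}. The weight $w(\omega)=(2/\pi)\,\mathrm{Re}\,\mathsf L[\Theta_\nu]$ at $p=i\omega+0^+$ vanishes for $\omega>1$, so $\Theta_\nu=\int_0^1w(\omega)\cos(\omega x)\,\dd\omega$. With $u=\sqrt3\,\omega$ and $\vartheta$ the step function,
\begin{equation}\label{eq:w}
\begin{split}
 w={}&1-2u^2-u(1-u^2)\ln\left|\frac{1+u}{1-u}\right|\\
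 &+\vartheta(1-u)\left[2\sqrt3\,u(1-u)-2u(1-u^2)\,\mathrm{artanh}\,\omega\right] .
\end{split}
\end{equation}

\subsection{Evaluation of the integrals}\label{app:series}
We first compute the moments $\mathcal M(s)=\int_0^1w\,\omega^s\,\dd\omega$. The first line of \cref{eq:w} equals
\begin{equation}
 1+\sum_{j\geq1}\frac{4u^{2j}}{(2j-1)(2j-3)}\quad(u<1) ,\qquad
 1-\sum_{j\geq0}\frac{4u^{-2j}}{(2j+1)(2j+3)}\quad(u>1) .
\end{equation}
We integrate term by term. The contributions from $u=1$ combine into
\begin{equation}
 \sum_{j\in\mathbb Z}\frac{4}{(2j-1)(2j-3)(2j+s+1)}=-\frac{2\pi\tan(\pi s/2)}{(s+2)(s+4)} .
\end{equation}
Expanding $\mathrm{artanh}\,\omega$ in the second line of \cref{eq:w} as well, we obtain
\begin{equation}\label{eq:moments}
\begin{split}
 \mathcal M(s)={}&-\frac1{3(s+1)}-\sum_{j\geq1}\frac{4\cdot3^{-j}}{(2j+1)(2j+3)(s+1-2j)}\\
 &+3^{-s/2}\Bigg[\frac{2}{(s+2)(s+3)}-\frac{2\pi\tan(\pi s/2)}{\sqrt3\,(s+2)(s+4)}\\
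 &\qquad\qquad-\frac43\sum_{j\geq0}\frac{3^{-j}}{(2j+1)(s+2j+3)(s+2j+5)}\Bigg] .
\end{split}
\end{equation}
\Cref{tab:moments} lists $\mathcal M$ and its first two derivatives at $s=2n$, denoted $\mathcal M_n$, $\mathcal M_n^{(1)}$ and $\mathcal M_n^{(2)}$. As a check, solving \cref{eq:boltzmann} directly in powers of $x$ gives $\Theta_\nu=x^2/12-7x^4/1620+\dots$. This requires $\mathcal M_0=0$, $\mathcal M_1=-1/6$ and $\mathcal M_2=-14/135$, in agreement with the table.

\begin{table}[t]
\centering\small
\begin{tabular}{c|rrr}
$n$ & $\mathcal M_n$ & $\mathcal M_n^{(1)}$ & $\mathcal M_n^{(2)}$\\\hline
0 & $0$ & $-0.64896$ & $1.99901$\\
1 & $-0.16667$ & $0.03850$ & $0.00124$\\
2 & $-0.10370$ & $0.02262$ & $-0.00794$\\
3 & $-0.07095$ & $0.01160$ & $-0.00357$\\
4 & $-0.05333$ & $0.00665$ & $-0.00166$\\
5 & $-0.04269$ & $0.00425$ & $-0.00086$\\
6 & $-0.0356$ & $0.0029$ & $-0.0005$\\
7 & $-0.0306$ & $0.0022$ & $-0.0003$
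\end{tabular}
\caption{Moments from \cref{eq:moments}. They suffice to reproduce \cref{tab:T} to $10^{-3}$.}
\label{tab:moments}
\end{table}

Setting $x=\kappa\sinh t$ in \cref{eq:Delta},
\begin{equation}
 F_0=\int_0^1w\,K_0(\omega\kappa)\,\dd\omega ,\qquad
 F_1=F_0\ln\frac\kappa2+\int_0^1w\,\mathcal K(\omega\kappa)\,\dd\omega ,
\end{equation}
where $K_0(z)=\int_0^\infty\cos(z\sinh t)\,\dd t$ is the modified Bessel function and $\mathcal K(z)=\int_0^\infty t\cos(z\sinh t)\,\dd t$. Two integrations by parts give $[(z\partial_z)^2-z^2]\,\mathcal K=1$. For $z\to0$ we may replace $t$ by $\ln(2\sinh t)$. The Mellin transform of the cosine, $\Gamma(s)\cos(\pi s/2)$, then gives $\mathcal K\to\frac12[\ln(z/2)+\gamma_E]^2-\pi^2/24$. The series solution with this behavior, and the standard series for $K_0$, are
\begin{equation}
 \mathcal K=\sum_{n\geq0}\frac{(z/2)^{2n}}{(n!)^2}\left[\frac12\lambda_n(z)^2-\sigma_n\right] ,\qquad
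 K_0=-\sum_{n\geq0}\frac{(z/2)^{2n}}{(n!)^2}\,\lambda_n(z) ,
\end{equation}
with $\lambda_n(z)=\ln(z/2)+\gamma_E-\sum_{j=1}^n1/j$ and $\sigma_n=\frac14\sum_{j>n}1/j^2$. Integrating against $w$, and writing $\lambda_n=\lambda_n(\kappa)$,
\begin{equation}\label{eq:series}
\begin{split}
 F_0&=-\sum_{n\geq0}\frac{(\kappa/2)^{2n}}{(n!)^2}\left[\lambda_n\mathcal M_n+\mathcal M_n^{(1)}\right] ,\\
 F_1&=F_0\ln\frac\kappa2+\sum_{n\geq0}\frac{(\kappa/2)^{2n}}{(n!)^2}\left[\left(\frac{\lambda_n^2}{2}-\sigma_n\right)\mathcal M_n+\lambda_n\mathcal M_n^{(1)}+\frac12\mathcal M_n^{(2)}\right] .
\end{split}
\end{equation}
For $\kappa\to0$ these give $I_0^\nu=-\mathcal M_0^{(1)}=0.649$ and $I_1^\nu=\gamma_E\mathcal M_0^{(1)}+\frac12\mathcal M_0^{(2)}=0.625$.

\subsection{Matching to the matter era}\label{app:matching}
We follow ref.~\cite{Hu:1995en}. Let $y=a/a_{\rm eq}$ and $f_c=\Omega_c/\Omega_m=0.84$. Well inside the horizon, and while baryons are coupled to photons,
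\begin{equation}
 \partial_y^2\delta+\frac{2+3y}{2y(1+y)}\,\partial_y\delta=\frac{3f_c}{2y(1+y)}\,\delta .
\end{equation}
The decaying solution is
\begin{equation}
 U=(1+y)^{-\beta}\,{}_2F_1\!\left(\beta,\beta+\tfrac12;2\beta+\tfrac12;\frac1{1+y}\right) ,\qquad
 \beta=\frac{1+\sqrt{1+24f_c}}{4}=1.40 .
\end{equation}
For $y\to0$, $U\propto\ln(y_m/y)$. Here $\ln y_m=2\Psi(1)-\Psi(\beta)-\Psi(\beta+\frac12)=-1.45$, with $\Psi$ the digamma function.

The growing-mode amplitude of any solution is proportional to the conserved Wronskian $y\sqrt{1+y}\,(U\partial_y\delta-\delta\,\partial_yU)$. If $\delta=C_1\ln y+C_2$ at small $y$, the Wronskian is proportional to $C_1\ln y_m+C_2$. This is the rule used in \cref{eq:T}, with $\tau_m=y_m\,a_{\rm eq}/H_r=0.234\times136\,\Mpc\simeq32\,\Mpc$. Letting baryons cluster at all times, $f_c=1$, would give $27\,\Mpc$ instead. The difference changes $1-\T$ by about 1\% at $k_\star$, and by less on smaller scales.

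\end{document}
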